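\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On Borsuk's Problem, Stein Surfaces and\\ Regular Maps of Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using real parts of holomorphic functions of two variables, we treat Borsuk's problem on the least target dimension of a $k$-regular map for four-dimensional domains. We show that (1) for $\R^4$ this dimension is $4k-3$ whenever $k$ is a power of two, so that Chisholm's bound is sharp in these cases, (2) for every closed simply connected four-manifold it is $4k-O(\log k)$, and it is exactly $4k-1$ for the punctured non-spin ones when $k\geq2$ is a power of two, and (3) the least dimension of an $\ell$-skew embedding of $\R^4$ is $8\ell-4$ whenever $\ell$ is a power of two.
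\end{abstract}

\section*{Introduction}

The number of functions needed to interpolate on a space is constrained by the topology of its configuration spaces. A continuous map $F:Y\to\R^N$ is called \emph{$k$-regular} if it sends any $k$ distinct points to linearly independent vectors. Equivalently, the span of its components interpolates arbitrary values at any $k$ nodes. The problem of finding the least such $N$, which we denote by $N(Y,k)$, goes back to Borsuk \cite{Bor}.

Let $\alpha(k)$ be the number of ones in the binary expansion of $k$. Chisholm \cite{Chi} proved that
\[
N(\R^d,k)\geq d(k-\alpha(k))+\alpha(k)\qquad\text{if $d$ is a power of two,}
\]
the case $d=2$ being due to Cohen and Handel \cite{CH}. When $k$ is a power of two as well, the bound reads $d(k-1)+1$. For $d=1$ and $d=2$ it is attained by the real and the complex Vandermonde map. For larger $d$ the best general construction in the literature is that of Buczy\'nski, Januszkiewicz, Jelisiejew and Micha{\l}ek \cite{BJJM}. For $d=4$ their bounds are $4k-3$ if $k\leq9$ and $5k-5$ otherwise. For an arbitrary smooth four-manifold, general position gives $5k$. The purpose of this paper is to show that the correct leading coefficient is $4$, for $\R^4$ and for a large class of four-manifolds, and to obtain infinite families of exact values.

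We begin with Euclidean space, where the maps are given by one formula for all $k$.

\medskip\noindent{\bf Theorem \ref{rfour}} {\it For all $k\geq2$ we have $4k-3\alpha(k)\leq N(\R^4,k)\leq 4k-3$. In particular $N(\R^4,k)=4k-3$ if $k$ is a power of two.}\medskip

The same maps also interpolate first derivatives. They therefore give the $\ell$-skew embeddings of \cite{GT,BLZ}, that is, embeddings whose tangent spaces at any $\ell$ distinct points are affinely independent.

\medskip\noindent{\bf Theorem \ref{skew}} {\it For every $\ell\geq1$ there is an $\ell$-skew embedding $\R^4\to\R^{8\ell-4}$. If $\ell$ is a power of two, no smaller target dimension is possible.}\medskip

A four-manifold need not be complex, and a closed complex surface has no non-constant holomorphic functions. Regularity, however, depends only on the homeomorphism type of the domain. This allows us to use Gompf's topological characterization of Stein surfaces \cite{Go}.

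\medskip\noindent{\bf Theorem \ref{handle}} {\it Let $H$ be a compact oriented four-dimensional handlebody with handles of index at most two, and let $k\geq2$. Then $4k-3\alpha(k)\leq N(H,k)\leq4k-1$. If $H$ is not spin and $k$ is a power of two, then $N(H,k)=4k-1$.}\medskip

Together with Freedman's classification, this determines $N(M,k)$ up to a logarithmic term for all closed simply connected $M$. The bounds do not depend on $M$.

\medskip\noindent{\bf Theorem \ref{closed}} {\it Let $M$ be a closed simply connected topological four-manifold, and let $k\geq2$. Then $4k-3\alpha(k)\leq N(M,k)\leq4k$. If the intersection form of $M$ is odd and $k$ is a power of two, then $N(M\setminus\{pt\},k)=4k-1$.}\medskip

The closest earlier work is \cite{BJJM}. The idea of shrinking the domain, so that only limits of secants have to be avoided, is taken from there. That paper also proves, from the dimension of the punctual Hilbert scheme of the plane \cite{Bri}, that there are \emph{complex} $k$-regular maps $\C^2\to\C^{2k-1}$. The numerical upper bound in Theorem \ref{rfour} can be deduced from this by taking real and imaginary parts, a consequence which to our knowledge has not been recorded. Our proof is independent of Hilbert schemes. It degenerates the set of limits to a union of coordinate subspaces and yields a formula for the maps. Explicit complex maps of this dimension had been given for small $k$ in \cite{BJJM,MM}. The passage from a ball to Stein surfaces and to closed manifolds appears to be new.

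On the side of lower bounds we claim no new method. For $\R^4$ the bounds are those of \cite{Chi,BLZ}, and the use of characteristic classes of the domain to improve them is due to Karasev \cite{Kar}. We include one computation which covers all the cases we need. The value $12$ for $\ell=2$ in Theorem \ref{skew} was found by Norfolk \cite{Nor}.

\subsection*{Plan of the paper}

In the first section we introduce finite functionals on a complex surface and describe what happens when their supports collide.

In the second section we degenerate the cone of functionals supported at one point. This gives the explicit system of functions and a dimension bound.

Section three contains the lower bounds.

In section four we treat $\R^4$, and in section five Stein surfaces and closed manifolds.

A short last section lists what remains open. One computation with Steenrod operations is deferred to the Appendix.

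\section*{Notation}

A complex surface is a complex manifold of complex dimension two. We write $\OO_p$ for its ring of holomorphic germs at $p$, $\m_p$ for the maximal ideal, and $\delta_p$ for evaluation at $p$.

All cohomology has coefficients in $\Z/2$. The Stiefel--Whitney classes and their duals are $w_i$ and $\bar w_i$. For a smooth bundle $\pi$ with closed fibres, $\pi_*$ is integration over the fibre.

We use without comment that $N(Y',k)\leq N(Y,k)$ if there is a continuous injection $Y'\to Y$.

\section{Finite functionals}

\subsection{General definitions}

\begin{df}
Let $X$ be a complex surface. A \emph{punctual functional} at $p\in X$ is a $\C$-linear map $f:\OO_p\to\C$ which vanishes on some power of $\m_p$. We set
\[
I(f):=\{g\in\OO_p : f(gh)=0\text{ for all }h\in\OO_p\},\qquad \rk f:=\dim\OO_p/I(f).
\]
Thus $I(f)$ is an ideal on which $f$ vanishes, and $\rk f$ is the rank of the bilinear form $f(gh)$.

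A \emph{finite functional} is a family $f=(f_p)_{p\in X}$ of punctual functionals, all but finitely many of them zero. Its support is $\{p:f_p\neq0\}$ and its rank is $\sum_p\rk f_p$. For $g$ holomorphic near the support we put $f(g):=\sum_pf_p(g)$. We say that $f$ has \emph{real masses} if every $f_p(1)$ is real.
\end{df}

\begin{rmk}\label{examples}
The functional $\sum_{i=1}^k\lambda_i\delta_{p_i}$ has rank at most $k$. For a tangent vector $v$ at $p$, the functional $g\mapsto\lambda g(p)+dg_p(v)$ has rank at most $2$ by the Leibniz rule. It is zero only if $\lambda=0$ and $v=0$.
\end{rmk}

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If $f$ is punctual of rank $r$, then $\m_p^r\subset I(f)$.
\item[(b)] If moreover $y\in\m_p$ and $s\geq0$, then the form $(g,h)\mapsto f(y^sgh)$ has rank at most $\max(r-s,0)$.
\item[(c)] If $X$ is a complex submanifold of $\C^n$ and $f\neq0$ is a finite functional of rank at most $k$, then $f(g)\neq0$ for some polynomial $g$ of degree less than $k$.
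\end{itemize}
\end{lem}

\begin{proof}
The algebra $\OO_p/I(f)$ is local of dimension $r$, which gives (a). The form $f(gh)$ is non-degenerate on it. So the rank in (b) is the rank of the $s$-th power of a nilpotent endomorphism of an $r$-dimensional space.

For (c), the polynomials map onto the algebra $Q=\prod_p\OO_p/I(f_p)$ by Hermite interpolation. Let $Q_j$ be the image of those of degree at most $j$. If $Q_j=Q_{j+1}$, then $Q_j$ contains $1$ and is stable under multiplication by the coordinates, so $Q_j=Q$. Since $\dim Q_0=1$ and $\dim Q\leq k$, we get $Q_{k-1}=Q$. Finally, $f$ is a non-zero linear form on $Q$.
\end{proof}

\subsection{Collisions}

The following is an analytic version of the limit construction of \cite{BJJM}.

\begin{prop}\label{limit}
Let $K\subset X$ be compact. Let $f_\nu$ be non-zero finite functionals of rank at most $k$, such that every neighbourhood of $K$ contains the support of $f_\nu$ for all large $\nu$. After passing to a subsequence, there are numbers $t_\nu>0$ and a non-zero finite functional $f$ of rank at most $k$ with support in $K$, such that
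\[
t_\nu f_\nu(g)\to f(g)\qquad\text{for every holomorphic function $g$ on $X$.}
\]
If all $f_\nu$ have real masses, then so does $f$.
\end{prop}

\begin{proof}
Passing to a subsequence, we find distinct points $p_1,\dots,p_r\in K$ and decompositions $f_\nu=\sum_if_{\nu,i}$ with the following properties. The support of $f_{\nu,i}$ tends to $p_i$, its rank $k_i\geq1$ does not depend on $\nu$, and $\sum k_i\leq k$.

Fix $i$ and coordinates $(x,y)$ centred at $p_i$. With the products taken over the support of $f_{\nu,i}$, put
\[
P_\nu(x)=\prod_p(x-x(p))^{\rk (f_\nu)_p},\qquad Q_\nu(y)=\prod_p(y-y(p))^{\rk (f_\nu)_p}.
\]
These polynomials tend to $x^{k_i}$ and $y^{k_i}$. By Lemma \ref{basic}(a), $f_{\nu,i}$ vanishes on the ideal $(P_\nu,Q_\nu)$. For $g$ holomorphic near a fixed small closed bidisc about $p_i$, integrate over the distinguished boundary to define
\[
R_\nu g(x,y)=\frac1{(2\pi \sqrt{-1})^2}\oint\!\!\oint g(z,w)\,\frac{P_\nu(z)-P_\nu(x)}{(z-x)P_\nu(z)}\,\frac{Q_\nu(w)-Q_\nu(y)}{(w-y)Q_\nu(w)}\,dz\,dw .
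\]
This is a linear combination of the monomials $x^ay^b$ with $a,b<k_i$. Cauchy's formula shows that $g-R_\nu g\in(P_\nu,Q_\nu)$, so $f_{\nu,i}(g)=f_{\nu,i}(R_\nu g)$. As $\nu\to\infty$, the coefficients of $R_\nu g$ tend to the corresponding Taylor coefficients $g_{ab}$ of $g$.

By Lemma \ref{basic}(c), the numbers $f_{\nu,i}(x^ay^b)$ with $a,b<k_i$ are not all zero. Let $1/t_\nu$ be their largest modulus, taken over all $i,a,b$. On a subsequence $t_\nu f_{\nu,i}(x^ay^b)\to\mu_{iab}$, and not all of these limits vanish. Put $f_{p_i}(g)=\sum_{a,b<k_i}\mu_{iab}\,g_{ab}$. Then $f\neq0$, and $t_\nu f_{\nu,i}(g)\to f_{p_i}(g)$ for every $g$ as above.

The forms $t_\nu f_{\nu,i}(gh)$ on $\C[x,y]$ have rank at most $k_i$. Hence so does their limit, and $\rk f\leq k$. The last assertion follows by taking $g=1$ for each $i$ separately.
\end{proof}

\section{A degeneration of the punctual cone}

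\subsection{The cone and its limits}

\begin{df}
Let $A_k$ be the set of punctual functionals at $0\in\C^2$ of rank at most $k$, and let $A_k^\R=\{f\in A_k: f(1)\in\R\}$.
\end{df}

By Lemma \ref{basic}(a), an element $f\in A_k$ is determined by its moments $f(x^iy^j)$ with $i+j<k$, all other moments being zero. The rank condition is the vanishing of minors. So $A_k$ is a complex algebraic cone and $A_k^\R$ is a real algebraic cone.

We now rescale the moments with weights that are strictly convex in $j$. In the limit only a few of them survive.

\begin{lem}\label{support}
Let $k\geq2$, let $f_\nu\in A_k$, and let $\eps_\nu>0$ tend to $0$. Suppose that
\[
c^\nu_{ij}:=\eps_\nu^{\,j^2}f_\nu(x^iy^j)\longrightarrow c_{ij}\qquad\text{for all }i,j\geq0.
\]
Then there are at most $2k-2$ pairs $(i,j)\neq(0,0)$ with $c_{ij}\neq0$.
\end{lem}

\begin{proof}
Let $d_j\geq0$ be the least integer such that $c_{ij}=0$ for all $i\geq d_j$. We claim that
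\begin{equation}\label{chain}
d_s+d_{s+2}+d_{s+4}+\dots\leq k-s\qquad\text{for }s=0,1,2.
\end{equation}
Consider the Gram matrix of the form $f_\nu(y^sgh)$ on the monomials $x^iy^l$ with $0\leq i<d_{2l+s}$. Its size is the left hand side of (\ref{chain}), and by Lemma \ref{basic}(b) its rank is at most $k-s$. Multiply the row and the column of $x^iy^l$ by $\eps_\nu^{(2l+s)^2/2}$. Since
\[
\tfrac12(2l+s)^2+\tfrac12(2l'+s)^2-(l+l'+s)^2=(l-l')^2,
\]
the entry belonging to $x^iy^l$ and $x^{i'}y^{l'}$ becomes
\[
\eps_\nu^{(l-l')^2}\,c^\nu_{i+i',\,l+l'+s}.
\]
The rescaled matrices therefore converge to a block diagonal matrix. Its blocks are $(c_{i+i',j})_{0\leq i,i'<d_j}$ for $j=s,s+2,\dots$. Each non-empty block has the non-zero entry $c_{d_j-1,j}$ along its antidiagonal and zeros below it. So the limit is invertible, and (\ref{chain}) follows.

If $d_0\geq1$, the number of pairs in question is at most $\sum_jd_j-1\leq k+(k-1)-1$, by the cases $s=0,1$. If $d_0=0$, it is at most $(k-1)+(k-2)$, by the cases $s=1,2$.
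\end{proof}

\subsection{An explicit system of functions}

\begin{df}
For $k\geq2$ and $\eps>0$ we set
\begin{equation}\label{phi}
\varphi_r(x,y):=\sum_{0<i+j<k}\eps^{\,j^2}\,(i+kj)^r\,x^iy^j,\qquad r=1,\dots,2k-2 .
\end{equation}
\end{df}

\begin{prop}\label{nozero}
For all sufficiently small $\eps>0$, no non-zero $f\in A_k$ vanishes on all of $1,\varphi_1,\dots,\varphi_{2k-2}$.
\end{prop}

\begin{proof}
Otherwise there are such functionals $f_\nu$ for a sequence $\eps_\nu\to0$. Scale them so that $\max|c^\nu_{ij}|=1$, and pass to a subsequence on which $c^\nu_{ij}\to c_{ij}$. Then $c\neq0$, $c_{00}=0$ and
\[
\sum_{0<i+j<k}c_{ij}\,(i+kj)^r=0\qquad\text{for }r=1,\dots,2k-2 .
\]
The numbers $i+kj$ occurring here are distinct and non-zero. By Lemma \ref{support}, at most $2k-2$ of the $c_{ij}$ are non-zero. The Vandermonde determinant now gives $c=0$, a contradiction.
\end{proof}

From now on we fix such an $\eps$ for each $k$.

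\begin{cor}\label{dimension}
For all $k\geq1$ the real dimension of $A_k^\R$ is at most $4k-3$.
\end{cor}

\begin{proof}
We have $A_1^\R=\R\delta_0$. For $k\geq2$, the kernel of the linear map
\[
f\mapsto(f(1),f(\varphi_1),\dots,f(\varphi_{2k-2}))
\]
meets the closed cone $A_k$ only in $0$. So this map is proper on $A_k$. Its fibres are compact affine varieties and hence finite. It sends $A_k^\R$ into $\R\times\C^{2k-2}$, and a semialgebraic map with finite fibres does not lower dimension.
\end{proof}

\section{Cycles of configurations and lower bounds}

\subsection{The obstruction}

Let $\xi_k$ be the vector bundle over the space of $k$-element subsets of $Y$ whose fibre over $S$ is $\R^S$. A $k$-regular map $F:Y\to\R^N$ embeds $\xi_k$ into the trivial bundle of rank $N$, by $\lambda\mapsto\sum_{p\in S}\lambda_pF(p)$; see \cite{CH}.

A smooth embedding $G:\R^4\to\R^N$ is $\ell$-skew if and only if, for any $\ell$ distinct points $p_i$, the $5\ell$ vectors
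\begin{equation}\label{skewdef}
(1,G(p_i)),\qquad(0,\partial_jG(p_i))\qquad(1\leq i\leq\ell,\ 1\leq j\leq4)
\end{equation}
are linearly independent. Such a $G$ embeds $\xi_\ell^{\oplus5}$ into the trivial bundle of rank $N+1$.

\begin{df}
Let $\pi:E\to B$ be a smooth bundle of closed manifolds, and let $\eta$ be a real vector bundle of rank $r$ on $E$. With a variable $u$ of degree one, put
\[
e(\eta):=\sum_iw_i(\eta)u^{r-i},\qquad\sigma(\eta):=\pi_*\bigl(e(\eta)^{-1}\bigr)\in H^*(B)[u^{\pm1}].
\]
\end{df}

\begin{lem}\label{obstruction}
If $\eta$ embeds into the trivial bundle of rank $N$, then $u^N\sigma(\eta)$ is a polynomial in $u$.
\end{lem}

\begin{proof}
By the Whitney formula, $u^Ne(\eta)^{-1}=e(\eta^\perp)$.
\end{proof}

\subsection{The doubling construction}

Let $T$ be a Euclidean vector bundle of rank four on $B$, with sphere bundle $S(T)$ and projectivization $q:\PP(T)\to B$. Let $t\in H^1(\PP(T))$ be the class of the tautological line bundle, so that $q_*t^j=\bar w_{j-3}(T)$. Given $E$ and $\eta$ as above, set
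\[
E':=\bigl(S(T)\times_BE\times_BE\bigr)\big/\,(v,z_1,z_2)\sim(-v,z_2,z_1).
\]
Let $\eta'$ be the bundle on $E'$ with fibres $\eta_{z_1}\oplus\eta_{z_2}$, the involution exchanging the summands. Define a ring homomorphism
\[
P:H^*(B)[u^{\pm1}]\to H^*(\PP(T))[u^{\pm1}]
\]
by $P(u)=u(u+t)$ and $P(b)=\sum_it^{m-i}Sq^ib$ for $b\in H^m(B)$.

\begin{lem}\label{power}
We have $\sigma(\eta')=q_*P(\sigma(\eta))$.
\end{lem}

This follows from standard properties of Steenrod's external square. The proof is in the Appendix.

\subsubsection{The cycles}
Let $E_0=B$, let $\eta_0$ be the trivial line bundle, and put $(E_{a+1},\eta_{a+1})=(E_a',\eta_a')$. To a point $z\in E_a$ over $b\in B$ we assign a subset $C_a(z)\subset T_b$ by
\[
C_0(b)=\{0\},\qquad C_{a+1}[v,z_1,z_2]=\bigl(v+\tfrac13C_a(z_1)\bigr)\cup\bigl(-v+\tfrac13C_a(z_2)\bigr).
\]
By induction $C_a(z)$ lies in the ball of radius $3/2$. So the union is disjoint, $C_a(z)$ has $2^a$ elements, and the fibre of $\eta_a$ at $z$ is $\R^{C_a(z)}$. When $B$ is a point, these are the iterated top operations of the little four-discs operad on which Chisholm evaluated his classes.

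\begin{prop}\label{computation}
Let $k=2^a$.
\begin{itemize}
\item[(a)] If $B$ is a point, then $\sigma(\eta_a)=u^{-(4k-3)}$ and $\sigma(\eta_a^{\oplus5})=u^{-(8k-3)}$.
\item[(b)] If $B$ is a closed surface, $T$ is orientable and $a\geq1$, then
\[
\sigma(\eta_a)=u^{-(4k-3)}+w_2(T)\,u^{-(4k-1)}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $\omega=w_2(T)$, which is zero in case (a). For reasons of dimension $P(\omega)=t^2\omega$. Also $q_*t^3=1$, $q_*t^5=\omega$, and $q_*t^j=0$ for all other $j$. Suppose that $\sigma(\eta)=u^{-n}+c\,\omega u^{-n-2}$ with $c\in\Z/2$. Using Lemma \ref{power} and $(u+t)^{-n}=\sum_j\binom{n+j-1}jt^ju^{-n-j}$, we obtain
\begin{align*}
\sigma(\eta')&=q_*\Bigl(\bigl(u(u+t)\bigr)^{-n}+c\,\omega t^2\bigl(u(u+t)\bigr)^{-n-2}\Bigr)\\
&=\binom{n+2}3u^{-(2n+3)}+\left[\binom{n+4}5+c(n+2)\right]\omega\,u^{-(2n+5)}.
\end{align*}
If $n\equiv1\bmod4$, then $\binom{n+2}3$ is odd and $2n+3\equiv5\bmod8$. Starting from $n=1$, the exponents are thus $4\cdot2^a-3$. Starting from $n=5$, they are $8\cdot2^a-3$. As doubling commutes with direct sums, this proves (a).

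For (b) we start with $n=1$ and $c=0$, and the first step gives the new value $c=1$. In all later steps $n\equiv5\bmod8$. Then $\binom{n+4}5$ is even by Lucas' theorem and $n+2$ is odd, so $c$ remains equal to $1$.
\end{proof}

\subsection{The lower bounds}

\begin{prop}\label{lower}
\begin{itemize}
\item[(a)] Every four-manifold $Y$ satisfies $N(Y,k)\geq4k-3\alpha(k)$.
\item[(b)] If $Y$ is smooth and orientable, $w_2(Y)\neq0$ and $k=2^a\geq2$, then $N(Y,k)\geq4k-1$.
\item[(c)] If $\ell$ is a power of two and there is an $\ell$-skew embedding $\R^4\to\R^N$, then $N\geq8\ell-4$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $k=\sum2^{a_i}$ with $\alpha(k)$ terms. Take $B$ to be a point, and place the cycles $E_{a_i}$ in disjoint balls of $Y$. The pullback of $\xi_k$ to $\prod E_{a_i}$ is the external sum of the $\eta_{a_i}$. Its class $\sigma$ is $\prod\sigma(\eta_{a_i})=u^{-(4k-3\alpha(k))}$. Now apply Lemma \ref{obstruction}.

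(b) Choose a smooth map $\beta$ from a closed surface $B$ to the interior of $Y$ with $\beta^*w_2(Y)\neq0$, and let $T=\beta^*TY$. Fix a Riemannian metric. For small $\tau>0$ and all $z\in E_a$ over $b\in B$, the set $\exp_{\beta(b)}(\tau C_a(z))$ has $k$ elements. The resulting pullback of $\xi_k$ is $\eta_a$. Apply Lemma \ref{obstruction} and Proposition \ref{computation}(b).

(c) Here $\eta_a^{\oplus5}$, with $2^a=\ell$, embeds into the trivial bundle of rank $N+1$. Hence $N+1\geq8\ell-3$.
\end{proof}

\section{Borsuk's problem for $\R^4$}

\subsection{Regular maps}

We identify $\R^4$ with $\C^2$. With the functions (\ref{phi}) we define
\[
G_k:=(\re\varphi_1,\im\varphi_1,\dots,\re\varphi_{2k-2},\im\varphi_{2k-2}):\R^4\to\R^{4k-4}.
\]

\begin{lem}\label{ball}
There is a closed ball $U_k$ about $0\in\C^2$ such that no non-zero finite functional of rank at most $k$ with support in $U_k$ vanishes on all of $1,\varphi_1,\dots,\varphi_{2k-2}$.
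\end{lem}

\begin{proof}
Otherwise Proposition \ref{limit}, applied with $K=\{0\}$, produces a non-zero element of $A_k$ which vanishes on these functions. This contradicts Proposition \ref{nozero}.
\end{proof}

\begin{thm}\label{rfour}
For all $k\geq2$ we have $4k-3\alpha(k)\leq N(\R^4,k)\leq 4k-3$. In particular $N(\R^4,k)=4k-3$ if $k$ is a power of two.
\end{thm}

\begin{proof}
Suppose that $\sum_{i=1}^k\lambda_i(1,G_k(p_i))=0$ with real $\lambda_i$ and distinct $p_i\in U_k$. Then $\sum\lambda_i\delta_{p_i}$ vanishes on $1$ and on all $\varphi_r$. By Lemma \ref{ball}, all $\lambda_i$ are zero. Thus $(1,G_k)$ is $k$-regular on $U_k$, whose interior is homeomorphic to $\R^4$. The lower bound is Proposition \ref{lower}(a).
\end{proof}

\begin{rmk}
Lemma \ref{ball} also shows that $(1,\varphi_1,\dots,\varphi_{2k-2})$ is a complex $k$-regular map $U_k\to\C^{2k-1}$. For prime $k$ this dimension is the least possible by \cite{BCLZ}.
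\end{rmk}

\subsection{Skew embeddings}

\begin{thm}\label{skew}
For every $\ell\geq1$ there is an $\ell$-skew embedding $\R^4\to\R^{8\ell-4}$. If $\ell$ is a power of two, no smaller target dimension is possible.
\end{thm}

\begin{proof}
Take $G=G_{2\ell}$ on $U_{2\ell}$. A linear relation among the vectors (\ref{skewdef}) gives $\lambda_i\in\R$ and $v_i\in\R^4$ such that the functional
\[
g\mapsto\sum_{i=1}^\ell\bigl(\lambda_ig(p_i)+dg_{p_i}(v_i)\bigr)
\]
vanishes on $1$ and on all $\varphi_r$. By Remark \ref{examples} its rank is at most $2\ell$. So it is zero by Lemma \ref{ball}, and all $\lambda_i$ and $v_i$ vanish. In particular $G$ is an immersion. It is injective because $(1,G)$ is $2\ell$-regular, so it is an embedding of the compact ball $U_{2\ell}$. Now compose with a diffeomorphism from $\R^4$ onto the interior of this ball. The lower bound is Proposition \ref{lower}(c).
\end{proof}

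\section{Stein surfaces and closed four-manifolds}

\subsection{Stein surfaces}

A compact part of a Stein surface can be pushed arbitrarily close to a two-dimensional set. A cluster of $a$ points colliding on this set has $4a-3$ internal parameters and two more for its position. The total is less than $4a$, and this is what makes the following count work.

\begin{prop}\label{stein}
If $Y$ is a compact subset of a Stein surface $X$, then $N(Y,k)\leq4k-1$.
\end{prop}

\begin{proof}
\emph{Step 1: the spine.} Realize $X$ as a closed complex submanifold of some $\C^n$ \cite[\S5.3]{Ho}. The squared distance from a generic point is a proper Morse function on $X$, all of whose critical points have index at most two \cite[\S\S6--7]{Mil}. Let $X_c\supset Y$ be a regular sublevel set, and let $\psi_\tau$ be the downward gradient flow. The compact sets $\psi_\tau(X_c)$, $\tau\geq0$, decrease to a compact set $K$. The backward orbit of a point of $K$ stays in $X_c$ and so converges to a critical point. Hence $K$ is contained in a finite union of unstable manifolds, each of dimension at most two.

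Every neighbourhood of $K$ contains $\psi_\tau(Y)$ for large $\tau$. It therefore suffices to find a map $X\to\R^{4k-1}$ which is $k$-regular on some neighbourhood of $K$.

\emph{Step 2: the set to be avoided.} Let $W$ be the space of complex polynomials of degree less than $k$ on $\C^n$, and let $W^*$ be its complex dual. Let $Z\subset W^*$ be the set of restrictions to $W$ of all non-zero finite functionals with rank at most $k$, real masses and support in $K$. By Lemma \ref{basic}(c), $0\notin Z$.

Cover $K$ by countably many smooth pieces of dimension at most two, each lying in a holomorphic chart. Translation in the chart identifies the punctual functionals at a point of such a piece with those at $0\in\C^2$. An element of $Z$ is then the value of a smooth map, linear in the $f_i$, at a point
\[
(p_1,\dots,p_r;\,f_1,\dots,f_r),\qquad f_i\in A^\R_{k_i},\quad k_i\geq1,\quad\sum k_i\leq k,
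\]
where each $p_i$ ranges over one of the pieces. Up to a positive factor, we may assume that $(f_1,\dots,f_r)$ has norm one. By Corollary \ref{dimension}, the remaining parameters range over a finite union of manifolds of dimension at most
\[
2r+\sum_{i=1}^r(4k_i-3)-1\ \leq\ 4k-r-1\ \leq\ 4k-2 .
\]
We discard the closed subset of parameters which are mapped to $0$. Thus there are countably many smooth maps $\zeta:S\to W^*\setminus\{0\}$ with $\dim S\leq4k-2$, such that every element of $Z$ is a positive multiple of a value of one of them.

\emph{Step 3: a generic projection.} Let $\mathcal L$ be the space of $\R$-linear maps $W^*\to\R^{4k-1}$. For each $\zeta$, the pairs $(s,L)$ with $L(\zeta(s))=0$ form a submanifold of $S\times\mathcal L$ of codimension $4k-1$. Its dimension is less than that of $\mathcal L$, so its projection to $\mathcal L$ has measure zero. We can therefore choose $L\in\mathcal L$ with no zero on $Z$. Put
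\[
F(p):=L(\delta_p|_W)\in\R^{4k-1}.
\]

Suppose that $F$ is not $k$-regular on any neighbourhood of $K$. Then there are non-zero functionals $f_\nu=\sum_{i=1}^k\lambda_{\nu i}\delta_{p_{\nu i}}$ with real coefficients, whose supports approach $K$, and which satisfy $L(f_\nu|_W)=0$. By Proposition \ref{limit}, positive multiples of a subsequence of the $f_\nu|_W$ converge to an element of $Z$. This element is a zero of $L$, a contradiction.
\end{proof}

\subsection{Handlebodies}

We use the following theorem of Gompf \cite[Theorem 3.1]{Go}: the interior of an oriented four-dimensional handlebody without handles of index greater than two is homeomorphic to a Stein surface.

\begin{thm}\label{handle}
Let $H$ be a compact oriented four-dimensional handlebody with handles of index at most two, and let $k\geq2$. Then $4k-3\alpha(k)\leq N(H,k)\leq4k-1$. If $H$ is not spin and $k$ is a power of two, then $N(H,k)=4k-1$.
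\end{thm}

\begin{proof}
By means of a collar, $H$ embeds in its own interior. By Gompf's theorem it is thus homeomorphic to a compact subset of a Stein surface, and Proposition \ref{stein} gives the upper bound. The lower bounds are Proposition \ref{lower}(a) and (b).
\end{proof}

\subsection{Closed manifolds}

\begin{lem}\label{point}
For a manifold $M$ and $p\in M$ we have $N(M,k)\leq N(M\setminus\{p\},k)+1$.
\end{lem}

\begin{proof}
Let $F$ be $k$-regular on $M\setminus\{p\}$; in particular it has no zeros. Let $\rho$ be the distance to $p$ in some metric. The map $(\rho F/|F|,\,1)$ extends continuously to $M$, with value $(0,1)$ at $p$. Consider a linear relation among its values at $k$ distinct points. The first component forces the coefficients of all points other than $p$ to vanish. The second component then does the same for $p$.
\end{proof}

We need three facts about topological four-manifolds \cite[Theorems 8.2 and 10.1, \S10.2]{FQ}. A closed simply connected one is determined up to homeomorphism by its intersection form and its Kirby--Siebenmann invariant. This invariant is additive under connected sum, and both of its values occur for simply connected manifolds. Finally, every connected non-compact four-manifold is smoothable.

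\begin{thm}\label{closed}
Let $M$ be a closed simply connected topological four-manifold, and let $k\geq2$. Then $4k-3\alpha(k)\leq N(M,k)\leq4k$. If the intersection form of $M$ is odd and $k$ is a power of two, then $N(M\setminus\{pt\},k)=4k-1$.
\end{thm}

\begin{proof}
Choose a closed simply connected $M_1$ with the same Kirby--Siebenmann invariant as $M$, and put
\[
M_2=M\,\#\,M_1\,\#\,\C\PP^2\,\#\,\overline{\C\PP}{}^2 .
\]
The invariant of $M_2$ is zero. Its intersection form is odd and indefinite, and hence diagonalizable over $\Z$. So $M_2$ is homeomorphic to a connected sum of copies of $\C\PP^2$ and $\overline{\C\PP}{}^2$. The complement of a small open smooth ball in such a sum is a handlebody $H$ with one $0$-handle and some $2$-handles.

Now $M\setminus\{pt\}$ is homeomorphic to the complement of a closed coordinate ball in $M$. It therefore embeds in $M_2$ with non-dense image, and so it embeds in $H$. Theorem \ref{handle} gives $N(M\setminus\{pt\},k)\leq4k-1$, and Lemma \ref{point} gives $N(M,k)\leq4k$. The lower bound for $M$ is Proposition \ref{lower}(a).

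If the form of $M$ is odd, give $M\setminus\{pt\}$ a smooth structure. It contains a closed oriented surface of odd self-intersection, so $w_2\neq0$, and Proposition \ref{lower}(b) applies.
\end{proof}

\section{Remaining cases}

\subsection{Other values of $k$}
If $k$ is not a power of two, our bounds for $\R^4$ differ by $3(\alpha(k)-1)$, and we do not determine the exact value. The upper bound is not always sharp: the map $p\mapsto(1,p,|p|^2)$ shows that $N(\R^4,3)=6$. For closed $M$ with odd form and $k=2^a\geq4$, Theorem \ref{closed} leaves the two possibilities $4k-1$ and $4k$.

\subsection{Other domains}
Our argument needs a topological embedding of the punctured manifold into a Stein surface. We obtain no new upper bound for general closed four-manifolds with non-trivial fundamental group, nor for domains of dimension other than four.

\appendix
\section{Appendix: Steenrod squares and integration over the fibre}

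\subsection{The external square}
For a space $Y$ put $DY=S^\infty\times_{\Z/2}(Y\times Y)$. If $V$ is a vector bundle on $Y$, then $DV$ is a vector bundle on $DY$. Steenrod's external square $\mathbf P:H^m(Y)\to H^{2m}(DY)$, which is defined for Thom spaces as well, has the following properties \cite[Chapter VII]{SE}. It is natural and multiplicative. Its restriction to the diagonal $\R\PP^\infty\times Y$ is $b\mapsto\sum_it^{m-i}Sq^ib$. It takes the Thom class $U_V$ to $U_{DV}$, as one sees by restricting to a fibre, and hence it takes mod $2$ Euler classes to mod $2$ Euler classes.

These properties imply, as in Quillen's treatment of power operations \cite{Qui}, that
\begin{equation}\label{gysin}
(D\pi)_*\mathbf P(s)=\mathbf P(\pi_*s)
\end{equation}
for a smooth bundle $\pi:E\to B$ with closed fibres. Indeed, embed $E$ fibrewise in a trivial bundle $V$ on $B$, with normal bundle $\nu$ and collapse map $\kappa$. Then $\pi_*$ is characterized by $\kappa^*(s\,U_\nu)=(\pi_*s)\,U_V$. The space $DE$ is embedded in $DV$ with normal bundle $D\nu$, and its collapse map is the one induced by $\kappa$. Applying $\mathbf P$ to the characterizing equation gives (\ref{gysin}). The same argument applies after taking the product of $E$ and $B$ with $\R\PP^\infty$.

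\subsection{Proof of Lemma \ref{power}}
Regard $u$ as the class of the tautological line bundle $\gamma$ on a separate copy of $\R\PP^\infty$. Then $e(\eta)$ is the Euler class of $\eta\otimes\gamma$. An odd map $S(T)\to S^\infty$, together with the diagonals of $B$ and $\R\PP^\infty$, gives a pullback square
\[
\begin{array}{ccc}
E'\times\R\PP^\infty&\stackrel{j}{\longrightarrow}&D(E\times\R\PP^\infty)\\
{\scriptstyle\rho}\downarrow&&\downarrow\\
\PP(T)\times\R\PP^\infty&\longrightarrow&D(B\times\R\PP^\infty),
\end{array}
\]
and $j^*D(\eta\otimes\gamma)=\eta'\otimes\gamma$.

For large $m$, the element $s=u^me(\eta)^{-1}$ is a homogeneous class in $H^*(E\times\R\PP^\infty)$. Applying $j^*\mathbf P$ to $s\,e(\eta)=u^m$ gives
\[
j^*\mathbf P(s)\cdot e(\eta')=\bigl(u(u+t)\bigr)^m .
\]
By base change and (\ref{gysin}),
\[
\rho_*\,j^*\mathbf P(s)=P(\pi_*s)=\bigl(u(u+t)\bigr)^mP(\sigma(\eta)).
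\]
Since $t$ is nilpotent, $u(u+t)$ is invertible once $u$ is. The projection formula now gives $\rho_*\bigl(e(\eta')^{-1}\bigr)=P(\sigma(\eta))$. Applying $q_*$ proves the lemma.\hfill$\square$

\end{document}
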